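\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\el}{\mathfrak l}
\newcommand{\ah}{\mathfrak a}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sympathetic Lie algebras of dimension at most 17}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B05, 17B40, 17B56}
\maketitle
\tableofcontents

\section*{Introduction}

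\noindent
We work over an algebraically closed field $\kk$ of characteristic $0$, and all Lie algebras and modules are finite-dimensional. In this paper we find the smallest non-semisimple Lie algebra that has the following three properties of semisimple ones:

$\bullet$ \ it is perfect, i.e., $[\g,\g]=\g$;

$\bullet$ \ its centre is zero;

$\bullet$ \ all its derivations are inner.

\noindent
A Lie algebra with these properties is called \emph{sympathetic}. It is a semi-direct product $\s\ltimes\n$, with $\s$ semisimple and $\n$ nilpotent.

Non-semisimple examples were first constructed by Angelopoulos \cite{An}. In 1996 Benayadi \cite{Be} found one of dimension $25$, which was for a long time the smallest known. The problem of finding the least possible dimension was taken up by Garc\'ia-Pulido and Salgado \cite{GS}. They obtained the lower bound $25$ when $\s$ is simple and $\n$ is a sum of at most four simple $\s$-modules. Some such restriction is necessary, because Gan, Omirov and Ruan recently gave an example of dimension $17$ \cite[Example~4.3]{GOR}. As far as we know, it has remained open whether smaller examples exist. We solve the problem without any assumption on $\s$ or $\n$, and we also classify the algebras of least dimension.

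\begin{thm}\label{main}
Up to isomorphism, there is exactly one non-semisimple sympathetic Lie algebra $\el$ of dimension at most $17$. It has dimension $17$, and its Levi subalgebra is $\tri$.
\end{thm}

The existence of such an algebra is the result of \cite{GOR}; the lower bound and the uniqueness are new. We describe $\el$ in Section~\ref{example}, in the form in which it arises from our classification.

The second and third properties above say that $H^0(\g,\g)=H^1(\g,\g)=0$. A conjecture of Pirashvili \cite{Pi}, in the form studied by Burde and Wagemann \cite{BW1,BW2}, asserts that a perfect Lie algebra is semisimple if \emph{all} its adjoint cohomology vanishes. We do not settle this conjecture. However, we show that $H^{16}(\el,\el)\ne0$, which gives the following.

\begin{thm}\label{pirash}
If $\g$ is perfect, $\dim\g\le17$, and $H^i(\g,\g)=0$ for all $i\ge0$, then $\g$ is semisimple.
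\end{thm}

The proof of Theorem~\ref{main} uses neither a computer nor a classification of nilpotent Lie algebras. As in the earlier work on the subject, which goes back to Leger \cite{Le}, we look for derivations of $\n$ commuting with $\s$. They come mainly from gradings of $\n$ and from equivariant maps from $\n/[\n,\n]$ to the centre of $\n$. Trivial $\s$-submodules of $\n$ can make derivations of the second kind inner. To control these submodules, we encode them in a ternary operation on $[\s,\n]$.

In Section~\ref{levi} we show that $\s=\tri$. Sections~\ref{odd}--\ref{mixed} then treat three cases, according to whether the simple summands of $\n/[\n,\n]$ all have odd dimension, all have even dimension, or are of both kinds. The algebra $\el$ appears in the second case.

\section{Preliminaries}\label{prelim}

\noindent
A direct factor of a sympathetic Lie algebra is sympathetic, so it suffices to classify the indecomposable ones. Except in Sections~\ref{sl2} and~\ref{example}, we assume that
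\begin{center}
\emph{$\g=\s\ltimes\n$ is sympathetic and indecomposable, $\n\ne0$, and $\dim\g\le17$.}
\end{center}
Then $\s$ acts faithfully on $\n$. We write $\z$ for the centre of $\n$ and
\[
\n=\n^1\supset\n^2\supset\dots\supset\n^c\supsetneq\n^{c+1}=0
\]
for its lower central series. Put $N_k=\n^k/\n^{k+1}$ and $\gr\n=\bigoplus N_k$. The \emph{type} of a simple $\s$-module is its isomorphism class.

We have $\n=\n_0\oplus M$, where $\n_0=\n^{\s}$ and $M=[\s,\n]$. Let $q$ be the number of simple summands of $M$. For $a,b,b'\in M$, write
\[
[a,b]=a*b+[a,b]_0\in M\oplus\n_0,\qquad \{a,b,b'\}=[[a,b]_0,b'] .
\]
An \emph{admissible grading} is a decomposition of $M$ into $\s$-submodules with rational degrees, not all zero, for which the two operations $a*b$ and $\{a,b,b'\}$ are homogeneous.

\begin{lem}\label{basic}
The modules $N_1$ and $\z$ have no trivial summands, $\n_0=[M,M]_0$, and $\n_0$ acts faithfully on $M$. Every $\s$-endomorphism of $M$ that is a derivation of both operations equals $\ad w$ for some $w\in\n_0$. Moreover,
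\begin{itemize}
\item[\rm(G)] there is no admissible grading;
\item[\rm(C)] every element of $\Hom_\s(N_1,\z)$, viewed as an endomorphism of $\n$, equals $\ad w$ for some $w\in\n_0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\g$ is perfect, $\n=M+\n^2$. So $N_1$ has no trivial summands and $M$ generates $\n$. As $M+[M,M]_0$ is a subalgebra, it equals $\n$. An element of $\n_0$ commuting with $M$ is central in $\g$, hence zero.

An equivariant derivation of $\n$, extended by zero on $\s$, is a derivation of $\g$. It therefore equals $\ad w$ with $w\in\g^\s=\n_0$. This gives (C).

Let $\delta$ be an equivariant derivation of the two operations. As operators on $M$,
\[
[\delta,[a,b]_0]=[\delta a,b]_0+[a,\delta b]_0 .
\]
So $\delta$ extends to an equivariant derivation of $\n$, acting on $\n_0$ by the commutator. Hence $\delta=\ad w$ with $w\in\n_0$. In particular $\delta$ is nilpotent, which gives (G).
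\end{proof}

Choose a composition series of the $\g$-module $\n$ and split it over $\s$. We obtain simple $\s$-modules $Y_i$ with
\[
\n=Y_1\oplus Y_2\oplus\cdots,\qquad [Y_i,\n]\subset\bigoplus_{k>i}Y_k .
\]
The words ``first'', ``after'' and ``in order'' refer to such a decomposition. The last summand is central, so it lies in $M$. Note that $\n_0$ kills every summand whose type occurs only once in $M$.

Let $L_k(U)$ denote the component of degree $k$ of the free Lie algebra on a module $U$.

\begin{lem}\label{free}
There are integers $2\le k<l\le c$ and a simple summand $W$ of $N_l$ such that $N_k\oplus W$ embeds in $L_k(N_1)$. In particular, $c\ge3$.
\end{lem}

\begin{proof}
Let $P_1$ be an $\s$-stable complement of $\n^2$, and let $P_k$ be the image of $L_k(P_1)$ in $\n$. Then $P_k$ maps onto $N_k$. If all these maps were injective, then $\n=\bigoplus P_k$ would be a grading, contrary to (G). So $P_k\cap\n^{k+1}\ne0$ for some $k\ge2$.
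\end{proof}

Let $S$ be the simply connected group with Lie algebra $\s$.

\begin{lem}\label{few}
We have $q\ge3$. If $\n_0=0$, then $q\ge4$.
\end{lem}

\begin{proof}
Suppose $q\le2$. Then $N_1$ and $N_c$ are simple, and the intermediate layers are trivial modules. Since $\n_0\ne0$ acts faithfully and nilpotently on $M$, we have $N_1\simeq N_c$ and $\dim\n_0=1$, so $c=3$. By Lemma~\ref{free}, $\wedge^2N_1$ contains both $\kk$ and $N_1$. But a simple symplectic module is acted on as $-1$ by some central element of $S$, so it cannot occur in its own tensor square.

Suppose $q=3$ and $\n_0=0$. Then $c=3$, the $N_i$ are simple, $N_2\oplus N_3\subset\wedge^2N_1$, and $N_3\subset N_1\otimes N_2$. Comparing central characters, we see that the centre of $S$ acts trivially on $\n$. Hence $\dim N_i\ge3$ for all $i$. Also $\s$ acts faithfully on $N_1$.
\begin{itemize}
\item If $\s=\tri$, then $\wedge^2N_1$ is reducible only for $\dim N_1\ge5$, and $\dim\n\ge5+3+7$.
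\item If $\s=\tri\oplus\tri$, then $\dim N_1\ge9$.
\item Otherwise $\dim\s\ge8$ and $\dim N_1\ge4$.
\end{itemize}
In each case $\dim\g\ge18$, a contradiction.
\end{proof}

\begin{lem}\label{parity}
Let $\n=\n_+\oplus\n_-$ be the eigenspace decomposition for a central involution of $S$, with $\n_-\ne0$. Then $[\n_-,\n_-]\ne0$. If $\n_-$ is a simple module, then $[\n_+,\n_-]=0$ and $[\n_-,\n_-]\subset\z$.
\end{lem}

\begin{proof}
If $[\n_-,\n_-]=0$, then giving $\n_-$ degree $1$ and $\n_+$ degree $0$ contradicts (G). The second assertion follows from nilpotency and the Jacobi identity.
\end{proof}

\section{Lie algebras with an action of $\tri$}\label{sl2}

\noindent
Let $V_d$ be the simple $\tri$-module of \emph{dimension} $d$. Recall that
\[
V_d\otimes V_{d'}=V_{d+d'-1}+V_{d+d'-3}+\dots+V_{|d-d'|+1},\qquad
\wedge^2V_d=V_{2d-3}+V_{2d-7}+\cdots .
\]
Put $V=V_2$, with invariant skew form $(\,\cdot\,|\,\cdot\,)$. Choose a basis $\xi,\eta$ with $(\xi|\eta)=1$, and define $e,h\in\tri$ by $e\xi=0$, $e\eta=\xi$, $h\xi=\xi$, $h\eta=-\eta$. For $v,w\in V$, put $\gamma_{v,w}=(v|\,\cdot\,)w+(w|\,\cdot\,)v\in\tri$.

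Let $\tri$ act by derivations on a Lie algebra $\ah$. Write its isotypic components of types $V_3$, $V_2$, $V_1$ as $\tri\otimes J$, $V\otimes T$, $\ah_0$. Up to a term of type $V_5$ in the first line and a term of type $V_4$ in the second, the brackets have the form
\begin{equation}\label{brackets}
\begin{aligned}
[f\otimes a,\,g\otimes b]&=[f,g]\otimes ab+\tr(fg)D_{a,b},\\
[f\otimes a,\,v\otimes x]&=fv\otimes ax,\\
[v\otimes x,\,w\otimes y]&=\gamma_{v,w}\otimes\la x,y\ra+(v|w)\,d_{x,y}.
\end{aligned}
\end{equation}
Here $ab\in J$ and $d_{x,y}\in\ah_0$ are symmetric, while $\la x,y\ra\in J$ and $D_{a,b}\in\ah_0$ are skew. The algebra $\ah_0$ acts on $J$ and $T$ by derivations of these operations.

This description and the next lemma belong to the theory of $J$-ternary algebras, see \cite{Al,EO}. We indicate the proofs in order to fix the constants.

\begin{lem}\label{identities}
The following identities hold:
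\begin{gather}
d_{x_1,x_3}x_2-d_{x_2,x_3}x_1=2\la x_1,x_2\ra x_3-\la x_2,x_3\ra x_1+\la x_1,x_3\ra x_2,\label{T1}\\
d_{x',x}=0\ \text{ for }x'=d_{x,x}x,\qquad D_{a,a^2}=0 .\label{T2}
\end{gather}
If $\ah$ has only the types $V_1,V_2,V_3$, then in addition
\begin{gather}
2a\la x,y\ra=\la ax,y\ra+\la x,ay\ra,\qquad d_{x,y}a=\la ax,y\ra-\la x,ay\ra,\label{T3}\\
d_{x,ay}-d_{ax,y}=2D_{a,\la x,y\ra},\label{T4}\\
2(ab)x=a(bx)+b(ax),\label{T5}\\
2D_{a,b}x=a(bx)-b(ax),\qquad D_{a,b}b'=2a(bb')-2b(ab').\label{T6}
\end{gather}
\end{lem}

\begin{proof}
Identity \eqref{T1} is the Jacobi identity for $\xi\otimes x_1$, $\xi\otimes x_2$, $\eta\otimes x_3$. The first part of \eqref{T2} expresses $[d_{x,x},d_{x,x}]=0$. The second holds because $L_3(V_3)=V_3+V_5$ has no trivial summand.

The Jacobi identities for $(f\otimes a,\xi\otimes x,\xi\otimes y)$ and $(h\otimes a,\xi\otimes x,\eta\otimes y)$ give \eqref{T3} and \eqref{T4}. Those for $(f\otimes a,g\otimes b,v\otimes x)$ and $(h\otimes a,h\otimes b,e\otimes b')$ give \eqref{T5} and \eqref{T6}.
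\end{proof}

We record two consequences. First, suppose that $\s=\tri$ and that $\n$ has only the types $V_1,V_2,V_3$. By \eqref{T3} and \eqref{T6}, a grading or a derivation of $M$ need only be checked on the four operations
\begin{equation}\label{four}
ab,\qquad ax,\qquad\la x,y\ra,\qquad d_{x,y}z\qquad(a,b\in J;\ x,y,z\in T).
\end{equation}
Second, \eqref{T1} implies $d_{x,y}y-d_{y,y}x=3\la x,y\ra y$. This gives the following.

\begin{lem}\label{kill}
Let $T'\subset T$ be a subspace such that $\la T',T'\ra=\kk j\ne0$ and $d_{x,y}z=0$ for all $x,y,z\in T'$. Then $jT'=0$. \qed
\end{lem}

\begin{lem}\label{triv}
Let $U\subset\ah$ be a submodule without trivial summands such that $[U,U]\subset\ah_0$. For simple $U_1,U_2,U_3\subset U$, we have $[[U_1,U_2],U_3]=0$ unless all three have type $V_2$. On the multiplicity space of $V_2$ in $U$, the product $xyz:=d_{x,y}z$ is symmetric.
\end{lem}

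\begin{proof}
Suppose $[U_1,U_2]=\kk\rho\ne0$. Then $U_1\simeq U_2$, and any two non-zero vectors $u_1\in U_1$, $u_2\in U_2$ of opposite weights $\pm\mu$ have non-zero bracket. If not all the $U_i$ have type $V_2$, we can choose $\mu$ and a non-zero $u_3\in U_3$ of weight different from $\pm\mu$. Then $u_3$ commutes with $u_1$ and $u_2$, hence with $\rho$. So $\rho$ kills $U_3$. The symmetry follows from \eqref{T1}.
\end{proof}

In a graded Lie algebra $\bigoplus N_k$, we write $T_k$ for the multiplicity space of $V_2$ in $N_k$.

\begin{lem}\label{graded}
Let $\bigoplus_{k\ge1}N_k$ be a graded Lie algebra generated by $N_1$, with an action of $\tri$ preserving the grading. Suppose that $N_1$ has no trivial summands, $N_2$ is a trivial module, and $N_3\ne0$. Then $N_3=V\otimes T_3$, the space $T_3$ is spanned by the symmetric products $xyz$ of elements of $T_1$, and $N_4=[V\otimes T_1,N_3]$. Furthermore:
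\begin{itemize}
\item[\sf(i)] If $T_3=\kk u$ and $N_4\ne0$, then $N_4=\tri\otimes j\simeq V_3$. After scaling, $xyz=\ell(x)\ell(y)\ell(z)u$ and $\la x,u\ra=\ell(x)j$ for some $\ell\in T_1^*$.
\item[\sf(ii)] If $\dim T_3\ge2$, then $\dim T_1\ge2$ and $\dim N_2\ge2$.
\item[\sf(iii)] If $\dim T_1=\dim T_3=2$ and $N_4$ is a trivial module, then $N_5=0$.
\end{itemize}
\end{lem}

\begin{proof}
The description of $N_3$ follows from Lemma~\ref{triv}. The summands of $N_1$ not of type $V_2$ commute with $V\otimes T_1$ and with $N_2$, hence with $N_3$. This gives the description of $N_4$.

(i) Write $xyz=C(x,y,z)u$. By \eqref{T2}, $C(x,x,x)d_{u,x}=0$ for all $x\in T_1$, so $d_{u,T_1}=0$. Hence $\la T_1,u\ra\ne0$. Applying $d_{x,y}$ to $\la z,w\ra=0$ gives
\[
C(x,y,z)\la w,u\ra=C(x,y,w)\la z,u\ra .
\]
Thus $\la w,u\ra=\ell(w)j$, and every $C(x,y,\cdot\,)$ is a multiple of $\ell$. By symmetry, $C$ is a multiple of $\ell^3$.

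(ii) The space $T_3$ is a quotient of $S^3T_1$, so $\dim T_1\ge2$. If $N_2=\kk\rho$, then $xyz=Q(x,y)\rho z$ for a form $Q$. By symmetry $\rho$ has rank one on $T_1$, and then $\dim T_3=1$.

(iii) Let $x,y$ be a basis of $T_1$. By \eqref{T1}, the triple product is symmetric in degree $5$ as well. Polarising \eqref{T2} gives
\[
d_{x^3,x}=0,\qquad d_{x^3,y}=-3d_{x^2y,x},\qquad d_{x^2y,y}=-d_{xy^2,x},
\]
and the same relations with $x$ and $y$ interchanged. Let $\zeta\in T_5^*$, and put $\alpha=\zeta((x^2y)xy)$ and $\beta=\zeta((xy^2)xy)$. Pair $xx,xy,yy$ with $x^3,x^2y,xy^2,y^3$ by means of $\zeta$. The matrix of this pairing is
\[
\begin{pmatrix}0&0&-\alpha&-3\beta\\ 0&\alpha&\beta&0\\ -3\alpha&-\beta&0&0\end{pmatrix}.
\]
Its rank is at most $\dim T_3=2$, which forces $\alpha=\beta=0$. Hence $\zeta=0$, and $N_5=V\otimes T_5=0$.
\end{proof}

The next lemma is a special case of results of \cite{CS}.

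\begin{lem}\label{path}
Let $A\simeq V_3$ operate on $X\oplus Y\oplus Z$ through non-zero equivariant maps $A\otimes X\to Y$ and $A\otimes Y\to Z$. Suppose that $X,Y,Z$ are simple, of dimensions $(2,2,4)$, $(4,2,2)$ or $(2,4,2)$. Then the operators from $A$ do not all commute.
\end{lem}

\begin{proof}
In the first case, $e(h\xi)\ne0=h(e\xi)$. The second case is dual to the first.

In the third case, realise the modules as binary forms. The first map is multiplication. In the second map, $\xi^2$ and $\eta^2$ act as $\partial_\eta^2$ and $\partial_\xi^2$. Now $\partial_\eta^2(\eta^2\xi)=2\xi$, whereas $\partial_\xi^2(\xi^3)=6\xi$.
\end{proof}

\section{The Lie algebra $\el$}\label{example}

\noindent
Let $T$, $J$, $\n_0$ have bases $\{x,y,u,z\}$, $\{j\}$, $\{r_1,r_2,r_3\}$. On $\n=(V\otimes T)\oplus(\tri\otimes J)\oplus\n_0$, define a bracket by \eqref{brackets} and
\begin{equation}\label{table}
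\begin{gathered}
\la x,u\ra=j,\qquad jx=z,\qquad d_{x,x}=r_1,\quad d_{x,y}=r_2,\quad d_{y,y}=r_3,\\
r_1x=u,\quad r_1y=z,\quad r_1u=3z,\qquad r_2x=z,\qquad r_3y=z .
\end{gathered}
\end{equation}
All products of basis elements that do not follow from these by symmetry are zero. Put $\el=\tri\ltimes\n$, so that $\dim\el=3+8+3+3=17$.

\begin{prop}\label{exist}
$\el$ is a sympathetic Lie algebra.
\end{prop}

\begin{proof}
Give $x,y$ degree $1$, the $r_i$ degree $2$, and $u,j,z$ degrees $3,4,5$. The bracket is equivariant and respects the corresponding decreasing filtration. So the Jacobi identity needs checking only for the following degrees.
\begin{itemize}
\item $(1,2,2)$: the operators $r_i$ commute on $T$.
\item $(1,1,2)$: for $x_1,x_2\in\{x,y\}$ we have $d_{r_ix_1,x_2}=0$ and $\la r_ix_1,x_2\ra+\la x_1,r_ix_2\ra=0$.
\item $(1,1,1)$ and $(1,1,3)$: by equivariance, the Jacobi identity is equivalent to \eqref{T1}. For $(1,1,1)$ it reads $r_1y=r_2x$ and $r_2y=r_3x$. For $(1,1,3)$ its only non-trivial instance is $r_1u=3jx$.
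\end{itemize}
The algebra $\el$ is perfect because $\n_0=d_{T,T}$. Its centre is zero because $\n_0$ acts faithfully on $T$.

By Whitehead's lemma, every derivation is the sum of an inner one and a derivation $\delta$ vanishing on $\tri$. Such a $\delta$ acts on $T$ and $J$, and it preserves $\n^5=V\otimes z$. Subtracting an element of $\ad\n_0$, we may assume that
\[
\delta x=\alpha x+\beta y,\qquad\delta y=\alpha'x+\beta'y+\gamma'u .
\]
Apply $\delta$ to the relations of $\el$.
\begin{itemize}
\item The $u$-component of $d_{x,x}y=z$ gives $\alpha'=0$.
\item The relation $\la x,y\ra=0$ gives $\gamma'=0$.
\item The relation $d_{y,y}x=0$ then gives $\beta=0$.
\item The relations $z=\la x,d_{x,x}x\ra x=d_{x,x}y=d_{y,y}y$ give $5\alpha=2\alpha+\beta'=3\beta'$, so $\alpha=\beta'=0$.
\end{itemize}
Since $V\otimes x$ and $V\otimes y$ generate $\n$, we get $\delta=0$.
\end{proof}

The next argument uses the known relation between invariant forms and coadjoint cohomology, cf.\ \cite{NW}.

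\begin{prop}\label{cohom}
$H^{16}(\el,\el)\ne0$.
\end{prop}

\begin{proof}
The subspace spanned by $V\otimes y$, $V\otimes z$, $r_2$, $r_3$ is an ideal. The quotient
\[
\bar\el=\tri\oplus(V\otimes x)\oplus\kk r_1\oplus(V\otimes u)\oplus(\tri\otimes j)
\]
is graded in degrees $0,\dots,4$. Let $E$ be the grading derivation. Define a symmetric form $B$ on $\bar\el$, pairing degree $i$ with degree $4-i$, by
\[
B(f,g\otimes j)=\tr(fg),\qquad B(v\otimes x,w\otimes u)=-2(v|w),\qquad B(r_1,r_1)=2 .
\]
It is $\tri$-invariant. It is $\bar\el$-invariant because
\begin{gather*}
B([v\otimes x,w\otimes u],f)=2(v|fw)=B(v\otimes x,[w\otimes u,f]),\\
B([v\otimes x,w\otimes x],r_1)=2(v|w)=B(v\otimes x,[w\otimes x,r_1]).
\end{gather*}
Hence $a\mapsto B(Ea,\cdot\,)$ is a cocycle $\bar\el\to\bar\el^*$. Its pull-back $\varphi:\el\to\el^*$ satisfies $\varphi(r_1)(r_1)=4$, whereas every coboundary $\psi$ satisfies $\psi(a)(a)=0$. So $H^1(\el,\el^*)\ne0$. A perfect Lie algebra is unimodular, and Poincar\'e duality gives $H^{16}(\el,\el)\simeq H^1(\el,\el^*)^*$.
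\end{proof}

\section{The Levi subalgebra}\label{levi}

\noindent
We return to the assumptions of Section~\ref{prelim}.

\begin{prop}\label{levi-prop}
$\s\simeq\tri$.
\end{prop}

\begin{proof}
By Lemma~\ref{few}, $\dim\n\ge7$, so $\dim\s\le10$. The same lemma gives $\dim\n\ge10$ for $\s=\mathfrak{sl}_3$ and $\dim\n\ge13$ for $\s=\mathfrak{sp}_4$. It remains to exclude sums of two or three copies of $\tri$.

Some simple summand $X$ of $M$ is non-trivial for at least two simple factors of $\s$. Otherwise the modules $M_i=[\s_i,\n]$, for the simple factors $\s_i$, would commute with each other, and $\g$ would be the direct sum of the ideals $\s_i+M_i+[M_i,M_i]$. Since $\dim X\ge4$, Lemma~\ref{few} gives $\dim\n\ge9$. So $\s=\tri\oplus\tri$ and $\dim\n\le11$. Write $(d,d')$ for $V_d\boxtimes V_{d'}$. Up to interchanging the factors, $X$ is $(2,2)$ or $(2,3)$.

\smallskip
1) \emph{Suppose $q=3$.} Then $\n_0\ne0$, so two summands of $M$ are isomorphic and $\dim M\le10$.

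Suppose $M=(2,2)+Y+Y$ with $\dim Y=3$. No summand has an invariant skew form, so $\n_0$ is spanned by brackets of the two copies of $Y$. These come after both copies, and hence act trivially on $M$. This is a contradiction.

Otherwise $M=X+Y+Y$ or $M=(2,2)+(2,2)+Y$, with $\dim Y=2$. Let $W$ be the summand of multiplicity one. By the Clebsch--Gordan rule, $W$ commutes with the other two summands and does not occur in $[M,M]$, and $[W,W]\subset\n_0$. Then $[W,W]$ acts trivially on $M$ and is zero. So $W$ is an abelian direct factor of $\n$, contrary to (G).

\smallskip
2) \emph{Suppose $q\ge4$.} Then $X=(2,2)$ and there are three other summands. Either their dimensions are $2,2,2$ and $\dim\n_0\le1$, or their dimensions are $2,2,3$ and $\n_0=0$. Put $P=(2,1)$ and $Q=(1,2)$, and let $R$ be the $3$-dimensional summand if there is one.

Suppose that $P$ or $Q$ does not occur. Then $X=\n_-$ for some central involution. By Lemma~\ref{parity}, $R$ exists and is central. So $\n^2=R$ and $c=2$, a contradiction.

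Suppose that $P$ and $Q$ occur once each. The only possible brackets are $[X,X]\to R$ and the bracket of two of $X,P,Q$ into the last of the three. These impose two linear conditions on four degrees, so there is an admissible grading.

We may now assume that $M=X\oplus Q\oplus(P\otimes x)\oplus(P\otimes y)$, with $P\otimes y$ after $P\otimes x$. Put $T=\kk x+\kk y$, and let $Y,Y'$ be the modules $X,Q$ taken in order. The operation $*$ has only two components:
\[
[Y,P\otimes T]\to Y',\ \text{ given by some }\varphi\in T^*,\qquad [Y,Y']\to P\otimes v,\ \text{ for some }v\in T .
\]
Since $[Y',P\otimes T]=0$, the space $[Y',Y']$ acts trivially on $M$ and is zero. The same holds for $[P\otimes T,P\otimes y]$, because of the order.

Give $x,y,Y$ degrees $1,3,1$. Then the ternary operation is homogeneous. If $\varphi\ne0$ and $v\ne0$, then $Y'$ lies between the two copies of $P$. So $\varphi(y)=0$ and $v\in\kk y$, and we give $Y'$ degree $2$. Otherwise, adding a multiple of $y$ to $x$ makes $\varphi$ and $v$ homogeneous, and there is at most one condition on the degree of $Y'$. Either way, (G) is contradicted.
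\end{proof}

From now on, $\s=\tri$ and $\dim\n\le14$. We use the notation of Section~\ref{sl2} for both $\n$ and $\gr\n$. We let $\n_+$ (resp.\ $\n_-$) be the sum of the odd-dimensional (resp.\ even-dimensional) simple submodules of $\n$.

\section{Generators of odd dimension}\label{odd}

\begin{prop}\label{odd-prop}
$N_1$ has a simple summand of even dimension.
\end{prop}

\begin{proof}
Suppose not, so that $\n=\n_+$. No summand has an invariant skew form.

If $q=3$, let $M_1,M_2,M_3$ be the summands of $M$ in order. Then $\n_0=[M_1,M_2]_0$ is non-zero and maps $M$ onto $M_3$. So the three summands are isomorphic, and they must have type $V_3$. If $q\ge4$, then $M=4V_3$ or $M=3V_3+V_5$. Thus there are two cases.

\smallskip
1) \emph{$M=\tri\otimes J$ with $\dim J\le4$.}

Suppose $N_1=V_3$. We have
\[
L_2(V_3)=V_3,\qquad L_3(V_3)=V_3+V_5,\qquad L_4(V_3)=2V_3+V_5+V_7 .
\]
These have no trivial summands, so $c\le4$. But Lemma~\ref{free} cannot hold with $k\le3$.

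Suppose $N_1$ has at least two summands. By Lemma~\ref{graded}, $N_2$ is not a trivial module, and neither is $N_c$. Hence $N_1=2V_3$, and $N_2$ has exactly one non-trivial summand $\tri\otimes w$. In $\gr\n$, the identity $D_{a,a^2}=0$ gives $D_{a,w}=0$ for all $a$ of degree one. So $N_3$ has no trivial summands. Therefore $N_3=V_3$, $c=3$, and $\dim\n_0\le\dim(\wedge^2N_1)^\s=1$. But (C) requires $\dim\n_0\ge2$.

\smallskip
2) \emph{$\n=(\tri\otimes J)\oplus V_5$ with $\dim J=3$.}

Both $L_2(V_5)$ and $L_3(V_5)$ contain $V_3$ only once, so Lemma~\ref{free} excludes $N_1=V_5$. Hence $V_3$ occurs in $N_1$, and (C) gives $\z=V_5$. By \eqref{T6}, applied to $\n/\z$, the nilpotent commutative algebra $J$ is associative.

The $V_5$-component of the bracket is given by a skew form $\beta$ on $J$. The Jacobi identity for $e\otimes a$, $e\otimes b$, $h\otimes b'$ gives $\beta(bb',a)=\beta(ab',b)$. So $\beta(bb',a)$ is symmetric in its three arguments.

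If $J$ has a basis $a,a^2,a^3$, then $\beta(a^3,a)=\beta(a^2,a^2)=0$ and $\beta(a^3,a^2)=\beta(a^4,a)=0$. So $\tri\otimes a^3\subset\z$, a contradiction.

Otherwise $J^3=0$, and $c\ge3$ forces $\beta(J^2,J)\ne0$. Then $\dim J^2=1$. By the symmetry just proved, $J$ has a basis $a,b,a^2$ with $bJ=0$ and $\beta(a^2,b)=0$. The degrees $1,2,2,3$ for $a,b,a^2,V_5$ define an admissible grading.
\end{proof}

\section{Generators of even dimension}\label{even}

\noindent
In this section, all simple summands of $N_1$ have even dimension. Then $N_k$ consists of even-dimensional summands for odd $k$, and of odd-dimensional summands for even $k$. In Lemma~\ref{free} we therefore have $l\ge k+2$, so $c\ge4$. Since $N_c$ has no trivial summands,
\begin{equation}\label{budget}
\dim N_3\ge2,\qquad\dim\n^4\ge3,\qquad\dim N_1+\dim N_2\le9 .
\end{equation}

\begin{lem}\label{N2}
$\dim N_1\ge4$, and $N_2$ is a trivial module.
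\end{lem}

\begin{proof}
The modules $L_k(V_2)$ for $k=2,3,4,5$ are $V_1$, $V_2$, $V_3$, $V_2+V_4$. So if $N_1=V_2$, then $k\ge5$ in Lemma~\ref{free}, and $\dim\n/\n^5=8$. If $k=5$, then $\dim\n^5\ge6+1+2$. If $k\ge6$, then $c\ge8$ and $\dim\n^5\ge2+1+2+3$. Both are too large. Hence $\dim N_1\ge4$.

Suppose that $N_2$ has a non-trivial summand. By \eqref{budget}, there are four cases. In the first three, $N_2$ is simple, $N_3=V_2$ and $\dim\n^4=3$. We compute in $\gr\n$.

\smallskip
(a) $N_1=V_4$ and $N_2=V_5$. Since $N_4\subset V_4\otimes V_2$, we get $N_4=V_3$ and $c=4$. But $V_3$ does not occur in $\wedge^2V_4$, contrary to Lemma~\ref{free}.

\smallskip
(b) $N_1=3V_2$ and $N_2=V_3$. Then Lemma~\ref{kill} gives $T_3=0$, a contradiction.

\smallskip
(c) $N_1=V_2+V_4$ and $N_2=V_3$. Since $V_3$ occurs only once in $\wedge^2N_1$, Lemma~\ref{free} gives $c\ne4$. So $N_4=V_1$ and $N_5=V_2$. Let $T_1=\kk x$ and $T_3=\kk u$. Then $T_5$ is spanned by $d_{u,x}x$. But $d_{x,x}=0$ and $\la u,x\ra=0$, so $d_{u,x}x=0$ by \eqref{T1}.

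\smallskip
(d) $N_1=2V_2$ and $N_2=V_3+tV_1$. As in (c), $c\ge5$. Also $t+\dim\n^3\le7$.

If $t=0$, then $T_3=0$ by Lemma~\ref{kill}. So $N_3$ has only the type $V_4$, and $\dim\n^3\ge4+3+2$, which is too large.

Hence $t\ge1$. This forces $c=5$, $N_3=N_5=V_2$, $N_4$ trivial, and $\dim\n_0\le3$. By (C), a two-dimensional subspace of $\n_0$ maps $\n$ into $\n^5$. So the image of $\n_0$ in $\Hom(T_1,T_3)$ has dimension at most one. With $T_3=\kk u$, we can write $d_{x,y}z=Q(x,y)\rho(z)u$ on $T_1$, where $Q$ is a symmetric form and $\rho$ is a linear form. By Lemma~\ref{kill}, $Q$ and $\rho$ are non-zero. Now \eqref{T2} gives $d_{u,T_1}=0$, so $N_4=0$, a contradiction.
\end{proof}

\begin{prop}\label{even-prop}
If all simple summands of $N_1$ have even dimension, then $\g\simeq\el$.
\end{prop}

\begin{proof}
By Lemma~\ref{N2}, Lemma~\ref{graded} applies to $\gr\n$. We lift the spaces $T_k$ to subspaces of $T$.

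\smallskip
1) \emph{Suppose $\dim T_3\ge2$.} By Lemma~\ref{graded}(ii) and \eqref{budget}, $N_1=N_3=2V_2$ and $\dim\n^4\le4$. If $c\ge5$, then $N_4$ is trivial, contrary to Lemma~\ref{graded}(iii). So $c=4$ and $N_4=V_3$.

By parity, the only operation that can fail to be homogeneous for the natural degrees is $\la T_1,T_1\ra$. Since $\la T_1,T_3\ra\ne0$, we can make it zero by adding an element of $T_3$ to one basis vector of $T_1$. This contradicts (G).

\smallskip
Thus $T_3=\kk u$ and $N_4=\tri\otimes j$, with $\ell$ as in Lemma~\ref{graded}(i). Choose $x\in T_1$ with $\ell(x)=1$.

\smallskip
2) \emph{Suppose $c=4$.} Then $\dim N_1\le8$, so $N_1=(V\otimes T_1)\oplus B$ with $B\in\{0,V_4,V_6\}$. Let $T'$ be the orthogonal complement of $\kk x+\kk u$ in $T$ with respect to $\la\cdot\,,\cdot\ra$. Then $\ell$ vanishes on $T'$. The only operations that can be non-zero are
\[
d_{x,x}x=u,\qquad\la x,u\ra=j,\qquad\la T',T'\ra\subset\kk j,\qquad[V\otimes(\kk x+T'),B]\subset\tri\otimes j .
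\]
The last one occurs only if $B=V_4$.

Give $x,u,j$ degrees $1,3,4$. If $B\ne V_4$, give $T'$ and $B$ degree $2$. If $B=V_4$, then $\dim T'\le1$, and we give $T'$ degree $1$ and $B$ degree $3$. This contradicts (G).

\smallskip
3) \emph{Thus $c\ge5$.} We have $\dim N_1+\dim N_2+\dim\n^5\le9$. So $\dim\n^5\le4$, $c=5$, and $\n_0\simeq N_2$.

Suppose $N_5=V_4$. Then $N_1=2V_2$, and $T$ has a basis $x,y,u$ with $y$ orthogonal to $x$ and $u$. The elements $d_{y,T}$ act trivially on $M$, so they are zero. Then $V\otimes y$ is an abelian direct factor of $\n$, contrary to (G).

So $V_2$ occurs in $N_5$. By (C), the elements of $\n_0$ that map $\n$ into $\n^5$ form a space of dimension at least $\dim T_1$, and $d_{x,x}$ is not one of them. Hence $\dim N_2\ge\dim T_1+1$. This leaves only
\[
N_1=2V_2,\qquad\dim\n_0=3,\qquad N_5=V_2 .
\]

\smallskip
4) \emph{Normal form.} In $\n$, put $u=d_{x,x}x$, $j=\la x,u\ra$ and $z=jx$. Choose a second generator $y$ with $\ell(y)=0$. Adding a multiple of $u$ to $y$, we may assume that $\la x,y\ra=0$. We have $\la y,u\ra=0$, and $d_{u,T}=0$ because $\n^4\cap\n_0=0$.

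Identity \eqref{T1} for the triples $(u,x,x)$, $(u,y,y)$, $(u,x,y)$, $(u,y,x)$ gives
\[
d_{x,x}u=3z,\qquad d_{y,y}u=0,\qquad d_{x,y}u=2jy,\qquad d_{x,y}u=jy .
\]
So $jy=d_{x,y}u=0$, and $z$ spans $T_5$. On $\kk x+\kk y$ the triple product is symmetric, by \eqref{T1}. The only undetermined constants are those in
\[
x^2y=\alpha z,\qquad xy^2=\beta z,\qquad y^3=\gamma z .
\]
Since $\dim\n_0=3$, the operators $d_{x,y}$ and $d_{y,y}$ are linearly independent. That is, $\alpha\gamma\ne\beta^2$.

Replacing $x$ with $x+\lambda y$, and redefining $u$, changes $(\alpha,\beta,\gamma)$ to
\[
(\alpha+2\lambda\beta+\lambda^2\gamma,\ \beta+\lambda\gamma,\ \gamma).
\]
If $\gamma=0$, we can arrange that $\alpha=0$. Then the degrees $1,2,3,4,5$ for $x,y,u,j,z$ contradict (G). So $\gamma\ne0$, and we can arrange that $\beta=0$, in which case $\alpha\ne0$.

Finally, replacing $x,y$ with $\lambda x,\mu y$ changes $(\alpha,\gamma)$ to $(\alpha\mu\lambda^{-3},\gamma\mu^3\lambda^{-5})$. With $\lambda^4=\alpha^3/\gamma$ and $\mu=\lambda^3/\alpha$, both constants become $1$. We arrive at the table \eqref{table}.
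\end{proof}

\section{Generators of both kinds}\label{mixed}

\noindent
We now assume that $N_1$ has summands of both odd and even dimension, and derive a contradiction. Put $M_+=M\cap\n_+$. We choose the order so that the first summand $A$ has odd dimension. Then $\dim A\ge3$, and no bracket has a component in $A$.

\begin{lem}\label{2345}
$\n$ is not isomorphic to $V_2+V_3+V_4+V_5$ as a module.
\end{lem}

\begin{proof}
Each of the triples $\{V_2,V_3,V_4\}$ and $\{V_2,V_4,V_5\}$ gives at most one non-zero component of the bracket, with values in its last member. The only other possible components are $\wedge^2V_4\to V_5$ and $\wedge^2V_5\to V_3$. One of these two vanishes, since $A$ is $V_3$ or $V_5$. So there are at most three linear conditions on four degrees, contrary to (G).
\end{proof}

\begin{lem}\label{three}
$\n_-$ has at least three simple summands.
\end{lem}

\begin{proof}
Suppose $\n_-$ is simple. By Lemma~\ref{parity}, $[\n_-,\n_-]$ is non-zero and central. So it has a summand of dimension at least $5$, and $\dim\n_-\ge4$. Then $q=3$ and $\n_0=[A,A]_0=0$, contrary to Lemma~\ref{few}.

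Suppose $\n_-=B\oplus C$, with $B,C$ simple and in order. Then $[\n_+,C]=0$ and $[\n_+,B]\subset C$. Hence $[\n_+,\n_+]$ commutes with $\n_-$. So does $[\n_-,C]$, which comes after $C$. In particular, $[C,C]\subset\z$.

If $[B,B]$ or $[C,C]$ has a non-trivial summand, then counting dimensions gives the module excluded by Lemma~\ref{2345}. So $[B,B]\subset\n_0$ and $[C,C]=0$. By the Jacobi identity, $[B,C]\subset\z$.

Suppose $[\n_+,[\n_+,\n_+]]=0$. Then $Z=[B,C]+[\n_+,\n_+]$ is central. Give $B,C,Z$ degrees $1,3,4$, and give a complement of $Z$ in $\n_+$ degree $2$. This contradicts (G).

So $\n_+$ has nilpotency class at least $3$. If $M_+$ had at most two summands, then the order and the faithfulness of $\n_0$ would show that the second one is central in $\n_+$ and contains $[\n_+,\n_+]$. Therefore
\[
M_+=\tri\otimes J,\quad\dim J=3,\qquad B=V\otimes x,\quad C=V\otimes y,\qquad\dim\n_0\le1 .
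\]
The last non-zero term of the lower central series of $\n_+$ lies in $\z$, so $\z$ contains some $\tri\otimes w$. By (C), the type $V_3$ occurs exactly once in each of $N_1$ and $\z$. Also by (C), $\n_0$ kills $T$ and maps $J$ into $\kk w$.

It follows that $J^2+\kk w$ has codimension one in $J$, and that $J$ has a basis $a,a^2,w$ with $a\cdot a^2\in\kk w$. By \eqref{T2} and \eqref{T6}, $a^2\cdot a^2=a(a\cdot a^2)=0$. Give $a,x$ degree $1$, give $a^2,y$ degree $2$, and give $w$ degree $3$. The operations \eqref{four} are then homogeneous, contrary to (G).
\end{proof}

Thus $\dim\n_-\ge6$, and $M_+$ has one or two simple summands.

\begin{lem}\label{one}
$M_+\ne A$.
\end{lem}

\begin{proof}
Suppose $M_+=A$. Then $A$ commutes with itself and with $\n_0$, and $\n_0=[\n_-,\n_-]\ne0$. Write $\n_-=(V\otimes T)\oplus X$. By Lemma~\ref{triv}, $\n_0=d_{T,T}$, and the ternary operation on $M$ reduces to a symmetric product $xyz$ on $T$. Let $T^3$ be the span of these products.

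If $\dim\n_0=1$, then by symmetry and nilpotency
\begin{equation}\label{rankone}
xyz=\ell(x)\ell(y)\ell(z)u,\qquad\ell(u)=0,
\end{equation}
for some $\ell\in T^*$ and $u\in T$. If $\dim\n_0\ge2$, then $\dim T\le4$. In that case, Lemma~\ref{graded}(i),(ii) shows that the subalgebra $(V\otimes T)\oplus\n_0$ has class at most $4$. In both cases $d_{T,T}$ kills $T^3$.

\smallskip
1) \emph{Suppose $X=0$.} If $A\ne V_3$, then $A$ is an abelian direct factor, contrary to (G). So $A=\tri\otimes a$. The operator $a$ on $T$ has square zero by \eqref{T5}, and $a(xyz)=xy(az)$.

Suppose $aT^3=0$. Then $T'=T^3+aT$ is killed by $a$ and by $d_{T,T}$. Give $T'$ degree $3$, a complement of $T'$ degree $1$, and $a$ degree $2$.

Suppose $aT^3\ne0$. Then \eqref{rankone} does not hold, so $\dim T\le4$. Choose $x$ with $a(x^3)\ne0$. The operators $a$ and $d_{x,x}$ commute and have square zero. Hence $x,\,ax,\,x^3,\,a(x^3)$ form a basis of $T$. Give them degrees $1,3,3,5$, and give $a$ degree $2$.

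Both gradings are admissible.

\smallskip
2) \emph{Suppose $X\ne0$.} Then $X$ is $V_4$ or $V_6$, $\dim T\in\{2,3\}$, and $\dim\n_0=1$. So \eqref{rankone} holds; choose $x$ with $\ell(x)=1$. Since $A$ commutes with $d_{x,x}$, it kills $V\otimes u$ and maps $\n_-$ into $(V\otimes\ker\ell)\oplus X$. In particular, $V\otimes u\subset\z$. We denote the components of the action of $A$ by arrows.

Let $\dim T=2$. The possible arrows are $x\to X$, $X\to u$ and $x\to u$. If all three are non-zero, then $A=V_3$ and $X=V_4$, and Lemma~\ref{path} contradicts $[A,A]=0$. Otherwise, together with $x^3=u$, there are at most three conditions on the degrees of $A,X,x,u$. This contradicts (G).

Let $\dim T=3$. Then $A=\tri\otimes a$ and $X=V_4$. By (C), the type $V_2$ occurs exactly once in each of $N_1$ and $\z$. Hence $x$, $y:=ax$, $u$ form a basis of $T$, and some arrow starting at $y$ is non-zero. By nilpotency, at most one of $y\to X$ and $X\to y$ is non-zero.
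\begin{itemize}
\item If $y\to X$ is non-zero, then $x\to y\to X$ is the only path of length two from $x$ to $X$.
\item If $X\to y$ is non-zero, then so is $y\to u$, and $X\to y\to u$ is the only path of length two from $X$ to $u$.
\end{itemize}
Both contradict Lemma~\ref{path}. So both arrows vanish, and the degrees $1,1,2,2,3$ for $A,x,y,X,u$ contradict (G).
\end{proof}

Thus $M_+=A\oplus A'$, with $A'$ simple.

\begin{lem}\label{shape}
$M=(\tri\otimes J)\oplus(V\otimes T)$, with $\dim J=2$ and $\dim T=3$.
\end{lem}

\begin{proof}
Suppose $M_+=V_3+V_5$. Then $\n_-=3V_2$ and $\n_0=0$. The summand $V_5$ does not occur in $\n^2$, and it commutes with all other summands. By (G), $[V_5,V_5]=V_3$. Then $V_3$ is central and $c=2$, a contradiction.

So $M_+=2V_3$. We must exclude $\n_-=4V_2$ and $\n_-=2V_2+V_4$. In both cases $\n_0=0$ and $[\n_-,\n_-]=A'$. By (C), $A'$ is not central, so $[A',\n_-]\ne0$. For $\n_-=4V_2$, this contradicts Lemma~\ref{kill}.

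Let $\n_-=2V_2+V_4$, with summands $P,Q,R$ in order. Neither $\wedge^2V_2$ nor $\wedge^2V_4$ contains $V_3$. Hence $A'$ lies between $Q$ and $R$, we have $[P,P]=0$ and $[P,Q]=A'$, and $R$ is central. The Jacobi identity gives
\[
[[f,p],p']=[[f,p'],p]\qquad(f\in A;\ p,p'\in P).
\]
Suppose $[A,P]$ has a non-zero component in $Q$. Take $f$ and $p$ of highest weight, and $p'$ of lowest weight.
\begin{itemize}
\item If $Q=V_2$, the left side vanishes and the right side does not.
\item If $Q=V_4$, realise the two brackets on binary forms as the product and the Jacobian. The two sides are then $3\xi^2$ and $-\xi^2$, up to a common non-zero factor.
\end{itemize}
So $[A,P]\subset R$, and both $P$ and $Q$ occur in $N_1$.

Now $[[A,A],\n_-]\subset[A,R]=0$. Since $[A',\n_-]\ne0$, this gives $[A,A]=0$. The degrees $1,1,2,2,3$ for $P,Q,A,A',R$ contradict (G).
\end{proof}

\begin{prop}\label{mixed-prop}
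$N_1$ cannot have summands of both odd and even dimension.
\end{prop}

\begin{proof}
By Lemma~\ref{shape}, $\n$ has only the types $V_1,V_2,V_3$, and $\dim\n_0\le2$. Write $A=\tri\otimes a$ and $A'=\tri\otimes a'$. Then
\[
Ja'=0,\qquad\n_0a'=0,\qquad J^2+\la T,T\ra\subset\kk a' .
\]

1) \emph{Suppose $\la T,T\ra=0$.} By \eqref{T3}, $d_{T,T}$ kills $J$. So the product $xyz$ is symmetric and commutes with the action of $J$. It is non-zero by Lemma~\ref{parity}. Apply Lemma~\ref{graded}(i),(ii) to the subalgebra $(V\otimes T)\oplus d_{T,T}$. Since $\dim T=3$, we get $xyz=C(x,y,z)u$, with $u$ in the radical of the symmetric form $C$. Then $Ju=0$, and $JT$ also lies in the radical of $C$.

Suppose $J(JT)=0$, so that $J^2T=0$ by \eqref{T5}. Give $JT+\kk u$ degree $3$ and a complement in $T$ degree $1$. Give $J^2$ degree $4$ and a complement in $J$ degree $2$.

Suppose $J(JT)\ne0$. As $J$ acts by strictly triangular $3\times3$ matrices, there are $b\in J$ and $x\in T$ with $b(bx)\ne0$. Then $b,b^2$ is a basis of $J$, and $x,bx,b^2x$ is a basis of $T$, with $u\in\kk\, b^2x$. Give these bases degrees $1,2$ and $1,2,3$.

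Both gradings are admissible.

\smallskip
2) \emph{Thus $\la x,y\ra=\omega(x,y)a'$ with $\omega\ne0$.} Let $z$ span the radical of $\omega$. The operators from $\n_0$ are skew with respect to $\omega$, and so are those from $J$, by \eqref{T3}. Being nilpotent, they all kill $z$. By \eqref{T1} and \eqref{T3}, $d_{z,T}$ acts trivially on $M$. So $V\otimes z\subset\z$.

By \eqref{T3}, $d_{x,y}b=2\omega(bx,y)a'$ for $b\in J$. Taking $b=a'$ gives $a'T\subset\kk z$. Hence $a(a'T)=0$, and \eqref{T5} gives $a'(aT)=0$. By \eqref{T6}, $D_{a,a'}=0$. So $\n_0=d_{T,T}$.

\smallskip
2a) \emph{Suppose $JT+\n_0T\subset\kk z$.} Then $\n_0J=0$. If $a^2\ne0$, then $a'T=0$ by \eqref{T5}. So $A'$ is central, and this contradicts (C). If $a^2=0$, give $z$ degree $3$, a complement of $\kk z$ degree $1$, and $J$ degree $2$. This contradicts (G).

\smallskip
2b) \emph{Otherwise} $T$ has a basis $x,y,z$ such that $J$ and $\n_0$ map $x$ into $\kk y+\kk z$ and $y$ into $\kk z$. By nilpotency, $d_{T,y}$ maps $T$ into $\kk z$. By (C), $\n_0$ contains an element $\sigma$ that sends $x$ to $z$ and kills $y$, $z$ and $J$.

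Suppose $d_{x,x}x\notin\kk z$. Then \eqref{T2} gives $d_{x,y}=0$. Taking the bracket of this relation with $d_{x,x}$ gives $d_{y,y}=0$. So $\n_0=\kk d_{x,x}$, which does not contain $\sigma$.

Hence $d_{x,x}x\in\kk z$, and we may take $y=ax$. Then $a'y=0$. By \eqref{T4}, $d_{y,y}=d_{x,ay}=0$. By \eqref{T1}, $d_{x,y}y=0$.

Give $x,a,y,a',z$ degrees $1,2,3,4,5$, and let $E$ be the grading operator on $J\oplus T$. All components of the operations \eqref{four} are homogeneous, except possibly $d_{x,x}x\in\kk z$, which raises degree by $2$. Let $\mathcal D$ be the four-dimensional space spanned by $E$ and the three elementary maps of degree $2$,
\[
x\mapsto y,\qquad y\mapsto z,\qquad a\mapsto a' .
\]
For $\delta\in\mathcal D$, the failure of the Leibniz rule for each operation in \eqref{four} raises degree by at least $2$. So it can be non-zero only on arguments of total degree at most $3$. These are $(a,x)$ and $(x,x,x)$, and in both cases the value lies in $\kk z$. Thus the derivations in $\mathcal D$ are defined by two linear equations, and they form a space of dimension at least $2$.

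By Lemma~\ref{basic}, this space lies in $\ad\n_0$. But $\ad\sigma\notin\mathcal D$. So $\dim\n_0\ge3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{pirash}]
By Proposition~\ref{exist}, $\el$ is sympathetic. Let $\g$ be a non-semisimple sympathetic Lie algebra with $\dim\g\le17$. It has an indecomposable non-semisimple direct factor. By Propositions~\ref{levi-prop}, \ref{odd-prop}, \ref{mixed-prop} and~\ref{even-prop}, this factor is isomorphic to $\el$. Since $\dim\el=17$, we get $\g\simeq\el$. This proves Theorem~\ref{main}.

A perfect Lie algebra with vanishing adjoint cohomology is sympathetic. By Proposition~\ref{cohom}, it is not isomorphic to $\el$. Theorem~\ref{pirash} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} B.\,N.~Allison, A construction of Lie algebras from $J$-ternary algebras, \emph{Amer. J. Math.} \textbf{98} (1976), 285--294.

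\bibitem{An} E.~Angelopoulos, Alg\`ebres de Lie $\g$ satisfaisant $[\g,\g]=\g$, $\mathrm{Der}\,\g=\ad\g$, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{306} (1988), 523--525.

\bibitem{Be} S.~Benayadi, Structure of perfect Lie algebras without center and outer derivations, \emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{5} (1996), 203--231.

\bibitem{BW1} D.~Burde and F.~Wagemann, Sympathetic Lie algebras and adjoint cohomology for Lie algebras, arXiv:1908.05963.

\bibitem{BW2} D.~Burde and F.~Wagemann, Cohomology of perfect Lie algebras, arXiv:2411.14952.

\bibitem{CS} L.~Cagliero and F.~Szechtman, The classification of uniserial $\mathfrak{sl}(2)\ltimes V(m)$-modules and a new interpretation of the Racah--Wigner $6j$-symbol, \emph{J. Algebra} \textbf{386} (2013), 142--175.

\bibitem{EO} A.~Elduque and S.~Okubo, Special Freudenthal--Kantor triple systems and Lie algebras with dicyclic symmetry, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{141} (2011), 1225--1262.

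\bibitem{GOR} Y.~Gan, B.~Omirov and J.~Ruan, Lie algebras with only inner derivations and applications to finite $p$-groups, arXiv:2605.04602.

\bibitem{GS} A.\,L.~Garc\'ia-Pulido and G.~Salgado, On the non-existence of sympathetic Lie algebras with dimension less than 25, arXiv:2212.01273.

\bibitem{Le} G.\,F.~Leger, A note on the derivations of Lie algebras, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 511--514.

\bibitem{NW} K.-H.~Neeb and F.~Wagemann, The second cohomology of current algebras of general Lie algebras, \emph{Canad. J. Math.} \textbf{60} (2008), 892--922.

\bibitem{Pi} T.~Pirashvili, On strongly perfect Lie algebras, \emph{Comm. Algebra} \textbf{41} (2013), 1619--1625.

\end{thebibliography}

\end{document}
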